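\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\Tb}{\bar{T}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\Adm}{\mathrm{Adm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Two-reflector systems, Hall's condition and a short proof of the
Glimm--Oliker theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the existence and uniqueness of two-reflector
systems that reshape a collimated beam. The reflectors come from the upper
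limit of a minimizing sequence, and the energy balance from a comparison with
a pair of stepped surfaces. Neither a compactness theorem for functions or
measures nor an Euler--Lagrange equation is needed.
\end{abstract}

\section{Introduction}

A collimated beam of light travels in $\mathbb{R}^{n+1}$, with coordinates
$(x,z)$, in the direction of the $z$-axis. It crosses the hyperplane
$\alpha=\{z=0\}$ in the closure of a bounded domain $\Omega$, where its
intensity is $I(x)$. The beam strikes two mirrors in turn. The first is the
graph of a function $z(x)$ over $\Ob$, and the second is the graph of a
function $w(p)$ over the closure of another bounded domain $T\subset\alpha$.
The two-reflector problem asks for mirrors after which the light travels in
its original direction, has cross section $\Tb$, and has a prescribed
intensity $L(p)$.

Rotationally symmetric data were treated by Malyak \cite{Mal}. Oliker and
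Prussner \cite{OP} reduced the general problem to a Monge--Amp\`ere equation,
whose weak solutions were constructed by Oliker \cite{Ol}. Glimm and Oliker
\cite{GO} then identified the problem with Monge--Kantorovich mass transfer
for the quadratic cost. Their main theorem \cite[Theorem 7.1]{GO} says that
if $I$ and $L$ carry the same energy, then weak solutions of two types, A and
B, exist, and within each type the ray tracing map is unique almost
everywhere on $\{I>0\}$. In substance this is Brenier's theorem \cite{Br} for
bounded domains, so a new proof has to be compared with the proofs of that
theorem.

These mostly follow one of two routes. The first uses weak compactness of
measures to obtain a coupling with cyclically monotone support, and then
Rockafellar's theorem to obtain a potential. See McCann \cite{Mc}, the
account in \cite[Section 1.4]{CNR}, and \cite{ELN} for a recent treatment of
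cyclical monotonicity. The second route, the shortest known to us, is due to
Gangbo \cite{Ga}. It was extended by Caffarelli \cite{Ca} and by Gangbo and
McCann \cite{GM}, and it is the one taken in \cite{GO}. There the functional
\[
\F(z,w)=\int_\Omega zI\,dx-\int_T wL\,dp
\]
is minimized, under a pointwise constraint, by means of the Arzel\`a--Ascoli
theorem. Next $w$ is replaced by $w+\e h$ with $h$ continuous, and the first
mirror is recomputed as an envelope. One proves that the contact points of
the new envelope converge as $\e\to0$, deduces that the envelope is
differentiable in $\e$, and differentiates under the integral sign. Finally
one passes from the test functions $h$ to sets.

In this paper we keep the functional but let \emph{discontinuous} pairs
compete. This simplifies both halves of the argument. First, the competitors
are now closed under bounded pointwise limits, and the identity
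$\max(a,b)+\min(a,b)=a+b$ shows that the upper limit of a rapidly minimizing
sequence is a minimizer. No subsequence is extracted. Second, we may shift by
$\e$ the piece of the second mirror over a compact set $\tau$, together with
the piece of the first mirror that is within $\e$ of sending light to it.
The change in $\F$ is explicit, and it shows that $\tau$ receives at least
the energy prescribed for it. Since the total energies agree, every set
receives exactly its share. No perturbed envelope, perturbed ray or test
function appears.

Both devices have ancestors. The shift is the step used by Egerv\'ary
\cite{Eg} and Kuhn \cite{Ku} for the finite assignment problem, and the
resulting inequality is Hall's marriage condition; for another use of that
condition in mass transfer see \cite{ASW}. In the finite problem one must go
on to invoke the marriage theorem. Here that is unnecessary, because almost
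every ray has only one destination. The lattice property of the competitors
goes back to Shapley and Shubik \cite{SS}, and L\'eger and Sylvestre
\cite{LS} use it to prove comparison principles for Kantorovich potentials.
Taking an upper limit with summable errors is familiar from a proof of the
Hahn decomposition theorem. We have not seen these devices combined into a
proof of the present theorem or of Brenier's. The other steps
(Lemmas \ref{ray} and \ref{tight}, and the arguments for optimality and
uniqueness) are standard and are included for completeness.

Beyond basic real analysis, we quote one fact: a finite convex function on
$\mathbb{R}^n$ is differentiable outside a Lebesgue null set, and its
gradient is continuous on the set where it exists \cite[Theorem 25.5]{Ro}.
No result of \cite{GO} or of mass transfer theory is assumed.

Section \ref{statement} fixes the data, and section \ref{weak} recalls what a
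weak solution is. Section \ref{var} contains the two arguments just
described. Section \ref{MK} shows that ray tracing maps are optimal plans.
The main theorem is assembled in section \ref{main}.

\section{The problem and its data}\label{statement}

Throughout, $\Omega$ and $T$ are bounded domains in $\alpha=\mathbb{R}^n$,
with no convexity or boundary regularity assumed. The functions
$I\in L^1(\Omega)$ and $L\in L^1(T)$ are nonnegative and are extended by
zero. We write $d\mu=I\,dx$ and $d\nu=L\,dp$, and we assume the energy
balance
\begin{equation}\label{EC}
\mu(\Ob)=\nu(\Tb).
\end{equation}

Fix the reduced optical path length $\beta>0$ and an output plane $z=d$. The
path through $(x,0)$, $(x,z(x))$, $(p,w(p))$ and $(p,d)$ has length
$d+s+\sqrt{s^2+|x-p|^2}$, where $s=z(x)-w(p)$. This length equals $d+\beta$
exactly when
\begin{equation}\label{opl}
z(x)-w(p)=c(x,p),\qquad\text{where}\quad
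c(x,p)=\frac{\beta^2-|x-p|^2}{2\beta}.
\end{equation}

\begin{problem}\label{P1}
Find $z$ and $w$ for which \eqref{opl} defines a map $x\mapsto p$ of $\Ob$
onto $\Tb$ that obeys the reflection law $p=x+\beta\nabla z(x)$ and carries
$\mu$ to $\nu$.
\end{problem}

We shall be concerned only with the weak form of this problem introduced in
\cite{GO}.

\section{Reflectors as envelopes and weak solutions}\label{weak}

In the weak formulation each mirror is an envelope of paraboloids whose foci
lie on the other mirror.

\begin{definition}
A \emph{two-reflector of type A} is a pair $(z,w)\in C(\Ob)\times C(\Tb)$
such that, for all $x\in\Ob$ and $p\in\Tb$,
\begin{equation}\label{A}
z(x)=\max_{q\in\Tb}\,[w(q)+c(x,q)],\qquad
w(p)=\min_{y\in\Ob}\,[z(y)-c(y,p)].
\end{equation}
For \emph{type B} the maximum and the minimum are interchanged. In both cases
the \emph{gap} and the \emph{ray tracing map} are
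\begin{equation}\label{gap}
g(x,p)=z(x)-w(p)-c(x,p),\qquad \Pt(x)=\{p\in\Tb: g(x,p)=0\}.
\end{equation}
For a Borel set $\tau\subseteq\Tb$ we put
\[
\Pt^{-1}(\tau)=\{x\in\Ob:\Pt(x)\cap\tau\ne\emptyset\},\qquad
\Lc(\tau)=\mu(\Pt^{-1}(\tau)).
\]
\end{definition}

Thus $\Lc(\tau)$ is the energy delivered to $\tau$. For type A we have
$g\ge0$. Since $c$ is Lipschitz on $\Ob\times\Tb$, the functions $z$ and $w$
are envelopes of uniformly Lipschitz families, and so they are Lipschitz.

\begin{lemma}\label{ray}
For a two-reflector of either type the following hold.
\begin{enumerate}
\item[(i)] No $\Pt(x)$ is empty, and every $p\in\Tb$ lies in some $\Pt(x)$.
\item[(ii)] For almost every $x\in\Omega$, the set $\Pt(x)$ is the single
point $x+\beta\nabla z(x)$.
\item[(iii)] $\Lc$ is a Borel measure on $\Tb$ of total mass $\mu(\Ob)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) says that the extrema in \eqref{A} are attained. For
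$x\in\alpha$ let
\[
Q(x,p)=\langle x,p\rangle+\beta w(p)-\tfrac12|p|^2,\qquad
V(x)=\max_{p\in\Tb}Q(x,p),
\]
with a minimum for type B. Then $V$ is convex or concave. On $\Ob$ we have
$V=\beta z+\frac12(|x|^2-\beta^2)$ and $V-Q=\beta g$. If $p\in\Pt(x)$, then
$V-Q(\cdot,p)$ has one sign on $\alpha$ and vanishes at $x$. Hence
$p=\nabla V(x)$ whenever this gradient exists, which proves (ii). It also
shows that $\Lc$ is the image of $\mu$ under the almost everywhere defined
measurable map $\nabla V:\Ob\to\Tb$, which proves (iii).
\end{proof}

\begin{definition}
A two-reflector of type A (B) is a \emph{weak solution of type A (B)} of
Problem \ref{P1} if $\Pt$ maps $\Ob$ onto $\Tb$ and $\Lc(\tau)=\nu(\tau)$ for
all Borel sets $\tau\subseteq T$.
\end{definition}

The first requirement always holds, by Lemma \ref{ray}(i). By \eqref{EC} and
Lemma \ref{ray}(iii), the second is equivalent to $\Lc=\nu$ on $\Tb$. For a
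weak solution, therefore, $\nu$ is the image of $\mu$ under $\Pt$, and
\begin{equation}\label{subst}
\int h(\Pt(x))\,d\mu=\int h\,d\nu
\end{equation}
for every bounded Borel function $h$ on $\Tb$.

\begin{remark}
In \cite{GO} the set $\Pt(x)$ is introduced as the set of slopes of the
hyperplanes supporting the graph of $V$ at $x$, and is then described by
\eqref{gap}. For nonconvex $T$ the set of slopes can be larger at a corner of
$V$. The proof above shows that it always contains the set in \eqref{gap},
and that the two agree almost everywhere. So the slopes also cover $\Tb$ and
give the same $\Lc$, and our results hold with either convention.
\end{remark}

\section{A variational problem with discontinuous competitors}\label{var}

In this section and the next, all two-reflectors are of type A. Type B is
recovered by a change of sign in section \ref{main}.

Let $\Adm$ be the set of pairs $(\zeta,\omega)$ of \emph{bounded Borel}
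functions on $\Ob$ and $\Tb$ such that
\begin{equation}\label{adm}
\zeta(x)\ge\omega(p)+c(x,p)\qquad\text{for all }x\in\Ob,\ p\in\Tb.
\end{equation}
We call such pairs admissible. Every two-reflector is admissible.

\begin{problem}\label{P2}
Minimize $\F(\zeta,\omega)=\int\zeta\,d\mu-\int\omega\,d\nu$ over $\Adm$.
\end{problem}

\begin{lemma}\label{tight}
For every $(\zeta,\omega)\in\Adm$ there is a two-reflector $(z,w)$ with
$\F(z,w)\le\F(\zeta,\omega)$.
\end{lemma}

\begin{proof}
Put $z=\sup_p\,[\omega+c]$ and $w=\inf_x\,[z-c]$. These envelopes are
Lipschitz, and $z\le\zeta$, $w\ge\omega$. Moreover
$z=\sup_p\,[\omega+c]\le\sup_p\,[w+c]\le z$, so \eqref{A} holds.
\end{proof}

\begin{proposition}\label{min}
Some two-reflector solves Problem \ref{P2}.
\end{proposition}

\begin{proof}
By \eqref{EC}, adding one constant to both members of a two-reflector does
not change $\F$. So we may arrange that $\max w=0$, and then \eqref{A} gives
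$|z|\le\max|c|$ and $|w|\le2\max|c|$. By Lemma \ref{tight}, it follows that
$m=\inf_{\Adm}\F$ is finite. Writing $E=\F-m\ge0$, it also follows that there
are uniformly bounded pairs $a_k\in\Adm$ with $E(a_k)\le2^{-k}$.

If the pairs $a$ and $b$ satisfy \eqref{adm}, so do their componentwise
maximum $a\vee b$ and minimum $a\wedge b$. Since $\F$ is linear and
$(a\vee b)+(a\wedge b)=a+b$,
\[
E(a\vee b)=E(a)+E(b)-E(a\wedge b)\le E(a)+E(b).
\]
Hence $E(a_{j+1}\vee\dots\vee a_k)\le2^{-j}$ for $k>j$. Let $k\to\infty$ and
then $j\to\infty$. Pointwise limits preserve \eqref{adm}, so the pair
$\limsup_k a_k$ is admissible, and $E(\limsup_k a_k)=0$ by bounded
convergence. Now apply Lemma \ref{tight} to this pair.
\end{proof}

\begin{theorem}\label{equiv}
A two-reflector $(z,w)$ solves Problem \ref{P2} if and only if it is a weak
solution of Problem \ref{P1}.
\end{theorem}

\begin{proof}
Let $(z,w)$ be a minimizer. For a nonempty compact set $\tau\subseteq\Tb$ and
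$\e>0$ put
\[
G_\e=\{x\in\Ob:\ \min_{p\in\tau}g(x,p)<\e\}.
\]
With $\chi$ denoting characteristic functions, the stepped pair
\[
(z+\e\chi_{G_\e},\ w+\e\chi_\tau)
\]
is admissible. Indeed, its gap is smaller than $g$ only when $p\in\tau$ and
$x\notin G_\e$, and there it equals $g-\e\ge0$. Passing to this pair changes
$\F$ by $\e[\mu(G_\e)-\nu(\tau)]$, so $\nu(\tau)\le\mu(G_\e)$. As
$\e\downarrow0$ the sets $G_\e$ decrease to $\Pt^{-1}(\tau)$, and we obtain
Hall's condition
\begin{equation}\label{hall}
\nu(\tau)\le\Lc(\tau).
\end{equation}
By inner regularity of $\nu$, \eqref{hall} extends to all Borel sets
$\tau\subseteq\Tb$. Thus $\Lc-\nu$ is a nonnegative measure. Its total mass
is zero by \eqref{EC}, so $\Lc=\nu$.

Conversely, let $(z,w)$ be a weak solution and $(\zeta,\omega)\in\Adm$. Then
$\zeta-\omega(\Pt)\ge c(x,\Pt)=z-w(\Pt)$ almost everywhere. Integration and
\eqref{subst} give $\F(\zeta,\omega)\ge\F(z,w)$.
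\end{proof}

\begin{remark}
The converse is not needed for the main theorem. By Proposition \ref{min},
the minimum of $\F$ is unchanged if only continuous pairs compete, so Theorem
\ref{equiv} recovers the variational characterization
\cite[Theorem 5.2]{GO}.
\end{remark}

\section{Ray tracing maps as optimal plans}\label{MK}

A \emph{plan} is a measurable map $S:\Omega\to\Tb$, defined almost
everywhere, such that $\int h(S)\,d\mu=\int h\,d\nu$ for all $h\in C(\Tb)$.
By \eqref{subst}, the ray tracing map of a weak solution is a plan. Note that
maximizing $\int c(x,S)\,d\mu$ over plans is the same as minimizing the
quadratic cost $\frac12\int|x-S|^2\,d\mu$.

\begin{theorem}\label{opt}
The ray tracing map $\Pt$ of a weak solution of type A maximizes
$\int c(x,S)\,d\mu$ over all plans $S$, and every maximizer equals $\Pt$
$\mu$-almost everywhere.
\end{theorem}

\begin{proof}
We have $g(x,\Pt)=0$ and $\int w(S)\,d\mu=\int w(\Pt)\,d\mu$. Therefore
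\[
\int c(x,\Pt)\,d\mu-\int c(x,S)\,d\mu=\int g(x,S)\,d\mu\ge0 .
\]
Equality forces $S(x)\in\Pt(x)$ for $\mu$-almost every $x$, and Lemma
\ref{ray}(ii) finishes the proof.
\end{proof}

\section{Existence and uniqueness of weak solutions}\label{main}

\begin{theorem}[Glimm and Oliker]\label{thm}
For the data of section \ref{statement}, Problem \ref{P1} has a weak solution
of type A and a weak solution of type B. The ray tracing maps of two weak
solutions of the same type agree almost everywhere on $\{I>0\}$.
\end{theorem}

\begin{proof}
A solution of type A exists by Proposition \ref{min} and Theorem
\ref{equiv}. The ray tracing maps of two such solutions are both maximizers
in Theorem \ref{opt}. Hence they agree $\mu$-almost everywhere, that is,
almost everywhere on $\{I>0\}$.

A pair $(z,w)$ is of type B exactly when $(-z,-w)$ satisfies \eqref{A} with
$-c$ in place of $c$. This substitution turns $g$ into $-g$, so it changes
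neither $\Pt$ nor $\Lc$. The proofs in sections \ref{var} and \ref{MK} depend
on $c$ only through its Lipschitz continuity and through Lemma \ref{ray},
which was proved for both types. They therefore apply to $-c$ and give the
assertions for type B. They also show that the ray tracing map of type B
maximizes the quadratic cost.
\end{proof}

\begin{corollary}
If $I>0$ in $\Omega$, then any two weak solutions $(z,w)$ and $(z',w')$ of
the same type satisfy $z'=z+\rho$ on $\Ob$ and $w'=w+\rho$ on $\Tb$ for a
constant $\rho$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm} and Lemma \ref{ray}(ii), the Lipschitz function $z'-z$
has zero gradient almost everywhere in the connected open set $\Omega$. So it
equals a constant $\rho$ on $\Omega$, and by continuity on $\Ob$. The second
formula in \eqref{A}, or its counterpart for type B, gives $w'=w+\rho$.
\end{proof}

\end{document}
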